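\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bN}{\mathbf{N}}

\title{\normalsize\textbf{Finite generation off a pluricanonical divisor and termination of log flips}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
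\maketitle

\begin{abstract}
Let $(X,B)$ be a complex projective $\Q$-factorial log canonical (lc) pair of any dimension, with $K_X+B\sim_\R M\ge 0$. We show that every sequence of log flips starting with $(X,B)$ terminates if $M$ contains no lc centre and the Cox ring of $X\setminus \Supp M$ is finitely generated. Special Termination is proved in this setting rather than assumed. In fact, finite generation is needed only generically, along $X$ and along each lc centre, and in this form the result also applies to pairs of negative Kodaira dimension.
\end{abstract}

\tableofcontents

\section{Introduction}

The main open problem in the log minimal model program (LMMP) is whether it stops regardless of the choice of extremal rays.

\begin{conj}[Termination]\label{conj}
There is no infinite sequence of log flips$/Z$ starting with a lc pair $(X/Z,B)$.
\end{conj}

Birkar \cite{B} proved this when $K_X+B\sim_\R M\ge0/Z$, assuming the ACC for lc thresholds and Special Termination in dimension $\dim X$. The first assumption is now a theorem \cite{HMX}, but the second is open in general. His proof works inside $\Supp M$, where all the flips take place. We work with the complement of $\Supp M$, which the flips do not touch, and obtain the following result. It assumes no conjecture.

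\begin{thm}\label{main}
Let $(X/Z,B)$ be a projective $\Q$-factorial lc pair over $\C$. Let $V$ run through $X$ and the lc centres of $(X,B)$. Suppose that for each such $V$ of dimension at least $4$ there are $\R$-divisors $M\ge0$ and $0\le B'\le B$, which may depend on $V$, such that:
\begin{enumerate}
\item[(a)] $M\equiv t(K_X+B)/Z$ for some real number $t\ge0$;
\item[(b)] $V$ meets $U=X\setminus\Supp(M+B')$;
\item[(c)] either $U$ is finitely generated along $V$ (Definition \ref{fg}), or there are $\dim V$ regular functions on $U$ which are algebraically independent on $V$.
\end{enumerate}
Then every LMMP$/Z$ on $K_X+B$ terminates.
\end{thm}

Condition (c) holds for every $V$ meeting $U$ if a Cox ring of $U$ is finitely generated over $\cO(U)$. So in the situation of \cite{B} we get:

\begin{cor}\label{cor1}
Let $(X/Z,B)$ be a projective $\Q$-factorial lc pair with $K_X+B\sim_\R M\ge0/Z$. Suppose that $\Supp M$ contains no lc centre of dimension at least $4$, and that a Cox ring of $U=X\setminus\Supp M$ is finitely generated over $\cO(U)$. Then every sequence of log flips$/Z$ starting with $(X,B)$ terminates.
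\end{cor}

The variety $X$ itself need not have a finitely generated Cox ring. The hypothesis can be checked on a single log minimal model.

\begin{cor}\label{cor2}
Let $(X,B)$ be a projective $\Q$-factorial lc pair with rational boundary, such that no lc centre lies in the stable base locus of $K_X+B$. Suppose that one LMMP ends with a model $X'$ on which the log canonical divisor is semiample, and let $f\colon X'\to S$ be the contraction which it defines. Then every LMMP on $K_X+B$ terminates in each of the following cases:
\begin{enumerate}
\item[(1)] there are Cartier divisors $L'_1,\dots,L'_r$ spanning $N^1(X')$ such that the $\cO_S$-algebra $\bigoplus_{a\in\Z^r}f_*\cO_{X'}(\sum a_kL'_k)$ is finitely generated (for example, $S$ is a point and $X'$ is a Mori dream space \cite{HK});
\item[(2)] $\dim S<\dim X'$ and $\rho(X')=\rho(S)+1$;
\item[(3)] $f$ is generically finite on $X'$ and on every lc centre.
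\end{enumerate}
\end{cor}

We now recall what is known. Birkar's induction was extended to weak Zariski decompositions and generalized pairs in \cite{HM,CT}. It always needs termination in lower dimensions, which is available for threefolds and for projective fourfolds with rational boundary \cite{O}. Shokurov \cite{Sh} derived Conjecture \ref{conj} from the ACC and the lower semicontinuity of minimal log discrepancies. Landi \cite{L} has proved semicontinuity, but the ACC is open. In arbitrary dimension, Hashizume \cite{Ha} proved termination for klt pairs with $B$ or $K_X+B$ big, building on \cite{HQZ} and extending \cite{HLZ}. Hu and Huang \cite{HH} extended this to lc pairs whose boundary contains an ample divisor, and to klt pairs with $-K_X+s(K_X+B)$ big for some $s$.

All these results in arbitrary dimension start from a big divisor built out of $K_X$ and $B$. Theorem \ref{main} needs no such divisor. For projective $\Q$-factorial pairs, the termination statements of \cite[Theorem 1.1]{Ha} and \cite[Theorem 1.1]{HH} fall under the second alternative in (c), which is the easy one. The first alternative allows, for instance, Kodaira dimension zero and lc centres which are birationally Calabi--Yau of any dimension; see Remark \ref{example}.

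The idea of bounding lc thresholds along an LMMP is due to Han, Qi and Zhuang \cite{HQZ}. We also rely on a finiteness theorem of Hashizume, and on the form which Hu and Huang gave to Shokurov's special termination argument (see \cite{F}). The new step is Proposition \ref{finite}. It passes from a bound for the thresholds of one divisor, possibly rigid, to a bound for the thresholds of all divisors.

\begin{rem}
One would like to remove conditions (b) and (c) for pairs of nonnegative Kodaira dimension, and so make the theorem of \cite{B} unconditional. We do not achieve this.
\end{rem}

\section{Notations and conventions}

The base field is $\C$, and $X$ and $Z$ are projective. Boundaries have real coefficients. We do not count $X$ among the lc centres. An \emph{LMMP}$/Z$ is a sequence $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ of extremal divisorial contractions and flips$/Z$ for $K_X+B$. The pushdown to $X_i$ of a divisor $D$ on $X$ is written $D_i$. We use $a(E,Y,\Delta)$ for \emph{log} discrepancies, and similarly for generalized pairs.

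\begin{defn}\label{fg}
Let $U\subseteq X$ be a nonempty open set. Choose Cartier divisors $L_1,\dots,L_r$ on $X$ whose classes span $N^1(X)$, and put $L(a)=\sum a_kL_k$ for $a\in\Z^r$. We call $\bigoplus_a H^0(U,L(a))$ \emph{a Cox ring of $U$}.

Let $V$ be a subvariety meeting $U$, and move the $L_k$ so that their supports do not contain $V$. Let $R_a\subseteq\C(V)$ consist of the restrictions to $V$ of the rational functions in $H^0(U,L(a))$, and let $k_V$ be the fraction field of $R_0$. We say that $U$ is \emph{finitely generated along $V$} if, for some choice of the $L_k$, the $k_V$-algebra $\bigoplus_a k_VR_a$ is finitely generated.
\end{defn}

This algebra is a localization of a quotient of a Cox ring. For $V=X$, the condition concerns only the generic fibre of $U\to\Spec\cO(U)$.

A \emph{small modification} of a projective $\Q$-factorial variety $Y$ is a birational map $Y\dashrightarrow Y'$ to a projective $\Q$-factorial variety which is an isomorphism in codimension one. Two of them are identified if they differ by an isomorphism compatible with the maps from $Y$. We use the same letter for a divisor on $Y$ and its transform on $Y'$.

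\begin{thm}[{\cite[Theorem 1.3]{Ha}}]\label{hashizume}
Let $\mathfrak F$ be a set of small modifications of $Y$ which contains the identity. Suppose that for every effective $\R$-divisor $L$ on $Y$ there is $\alpha>0$ such that $(Y',\alpha\Gamma)$ is klt for all $Y'\in\mathfrak F$ and all $\Gamma\in|L|_\R$. Then $\mathfrak F$ is finite.
\end{thm}

Consider an infinite LMMP$/Z$ on a lc pair $(X/Z,B)$. A subvariety $V\subseteq X$ \emph{survives} if every $X\dashrightarrow X_i$ is an isomorphism at its generic point; its transform is then written $V_i$. For $i\gg0$, all the steps are flips and the lc centres of $(X_i,B_i)$ are the transforms of the surviving lc centres of $(X,B)$.

\begin{thm}[Adjunction, {\cite{HH}}]\label{adj}
Let $V$ be $X$ or a surviving lc centre of positive dimension. Suppose that for $i\gg0$ the flipping locus is disjoint from every lc centre properly contained in $V_i$. Then for $i\gg0$ there are projective $\Q$-factorial dlt generalized pairs $(Y_i/Z,\Theta_i,\bN)$ and morphisms $g_i\colon Y_i\to X_i$, generically finite onto $V_i$, with the following properties. The nef part $\bN$ is independent of $i$ and is a nonnegative combination of nef $\Q$-Cartier b-divisors. Moreover:
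\begin{enumerate}
\item[(1)] there is a map $Y_i\dashrightarrow Y_{i+1}$ lifting $V_i\dashrightarrow V_{i+1}$ which is a finite, possibly empty, sequence of flips for $(Y_i,\Theta_i,\bN)$, all disjoint from $\lfloor\Theta_i\rfloor$;
\item[(2)] for every prime divisor $E$ over $Y_i$ we have
$$a(E,Y_i,\Theta_i,\bN)\le a(E,Y_{i+1},\Theta_{i+1},\bN),$$
with strict inequality exactly when $g_i$ maps the centre of $E$ into the flipping locus of $X_i$;
\item[(3)] if $0\le B'\le B$ and $V\not\subseteq\Supp B'$, then $\Supp g_i^*B'_i\subseteq\Supp\Theta_i$.
\end{enumerate}
\end{thm}

\begin{proof}
For $V=X$, the $Y_i$ are the dlt modifications of the $X_i$ given by \cite[Lemma 2.2]{HH}, and $\bN=0$. For an lc centre $V$, fix an lc place $T$ with centre $V$. Let $S_i$ be the normalization of $V_i$ in the algebraic closure of $\C(V)$ in $\C(T)$. Adjunction to $T$ and the canonical bundle formula give generalized lc pairs $(S_i,B_{S_i},\bN)$ \cite[Lemma 3.1, Proposition 3.2]{HH}. By \cite[Proposition 4.2(i), Lemma 2.2]{HH}, for $i\gg0$ the maps $S_i\dashrightarrow S_{i+1}$ lift to an LMMP on dlt modifications $Y_i\to S_i$. In both cases the lifted steps are eventually flips, and they avoid $\lfloor\Theta_i\rfloor$ by the proofs of \cite[Lemma 2.3, Proposition 4.2]{HH}. This is (1). Statement (2) is \cite[Lemma 2.1, Proposition 3.2(ii)]{HH}.

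Statement (3) is slightly more general than \cite[Lemma 3.1(iii)]{HH}. Divisors extracted by a dlt modification have coefficient one. So (3) is clear for $V=X$, and otherwise it is enough to show $B_{S_i}\ge B'_i|_{S_i}$. Now $T$ is also an lc place of the lc pair $(X_i,B_i-B'_i)$. The discriminant which this pair defines on $S_i$ is $B_{S_i}-B'_i|_{S_i}$, and it is effective by \cite[Lemma 3.1(i)]{HH}.
\end{proof}

\section{Proof of the main theorem}

Let $Y$ be a normal projective variety and let $\K$ be a field with $\C\subseteq\K\subseteq\C(Y)$. A prime divisor $Q$ is \emph{horizontal} if $\ord_Q$ vanishes on $\K^*$, and \emph{vertical} otherwise. The next lemma replaces a function of bounded degree over $\K$ by functions in $\K$. The second half of its proof is the intersection argument for Izumi's inequality, as in \cite{BFJ}.

\begin{lem}\label{coeff}
Suppose that $\K$ is algebraically closed in $\C(Y)$ and $\K\ne\C(Y)$. Fix $y_1,\dots,y_m\in\C(Y)^*$. For $e\ge1$, let $F_e$ be the $\K$-span of the monomials $y^n$ with $n\in\Z^m$ and $\sum|n_l|\le e$. Then there are a finite set $\Xi\subset\C(Y)^*$, a constant $c$, and constants $c_Q\ge0$ indexed by the prime divisors $Q$ on $Y$, with $c_Q=0$ for all but finitely many vertical $Q$, such that the following holds. For every $e\ge 1$ and $0\ne u\in F_e$ there is a finite set $\Phi(u)\subset\K^*$ such that:
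\begin{enumerate}
\item[(i)] $u$ is a sum of terms $\varphi\xi$, where $\varphi\in\Phi(u)$ and $\xi$ is a product of at most $ce$ elements of $\Xi$;
\item[(ii)] $\ord_Q\varphi\ge\ord_Qu-c_Qe$ for every $\varphi\in\Phi(u)$ and every $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.} We may enlarge the list of the $y_l$ so that they generate $\C(Y)$ over $\K$. By Noether normalization, $\K[y_1^{\pm1},\dots,y_m^{\pm1}]$ is a finite module over a polynomial ring $\K[x]=\K[x_1,\dots,x_k]$, where $k\ge1$. Choose generators of this module, including $1$. Multiplication by $y_l^{\pm1}$ acts on them through a fixed matrix of polynomials. So every element of $F_e$ is a combination of the generators with coefficients of degree $O(e)$. Choose a basis $b_1,\dots,b_N$ of $\C(Y)$ over $\K(x)$ whose $\K[x]$-span contains the generators. Then $u\in F_e$ is written uniquely as
$$u=\sum_l p_lb_l,\qquad p_l\in\K[x],\quad \deg p_l=O(e).$$
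Let $\Phi(u)$ be the set of nonzero coefficients of the $p_l$. Then (i) holds with $\Xi=\{x_1,\dots,x_k,b_1,\dots,b_N\}$.

\medskip
\emph{Step 2.} We prove (ii) with $c_Q=0$ for almost all vertical $Q$. Take a smooth affine variety $S^\circ$ with function field $\K$. After shrinking $S^\circ$, there is a nonzero $h\in\cO(S^\circ)[x]$ such that $\bigoplus_l\cO(S^\circ)[x,h^{-1}]\,b_l$ is a subring of $\C(Y)$. Its spectrum $Y^\circ$ is birational to $Y$ and flat over $S^\circ$. The generic fibre is geometrically integral, because $\K$ is algebraically closed in $\C(Y)$. Shrinking again, we may assume that all the fibres are geometrically integral.

All but finitely many prime divisors of $Y$ are prime divisors of $Y^\circ$. If such a divisor $Q$ is vertical, then it is the scheme-theoretic preimage of a prime divisor $P\subset S^\circ$. The restrictions to $Q$ of the functions $x^\alpha b_l$ are linearly independent over $\C(P)$. Hence $\ord_Qu=\min_{\varphi\in\Phi(u)}\ord_Q\varphi$.

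\medskip
\emph{Step 3.} Now fix any $Q$; the implied constants below depend on it. Take smooth projective models $\overline Y$ of $\C(Y)$ and $\overline S$ of $\K$, with a morphism $f\colon\overline Y\to\overline S$, such that $Q$ is a divisor on $\overline Y$. The fibres of $f$ are connected. Fix an ample divisor $A$ on $\overline Y$, and an effective horizontal divisor $D^\infty$ bounding the horizontal poles of the $y_l^{\pm1}$. The horizontal part of $\dv u$ is $D_u-eD^\infty$ with $D_u\ge0$. On the generic fibre,
\begin{equation}\label{degree}
D_u\cdot A^{k-1}=e\,D^\infty\cdot A^{k-1}.
\end{equation}
If $Q$ is horizontal, this bounds $\ord_Qu$ by $O(e)$. Since $\ord_Q\varphi=0$, (ii) follows in this case.

\medskip
\emph{Step 4.} Suppose that $Q$ is vertical. The restriction of $\ord_Q$ to $\K$ is divisorial, so we may choose the models so that $Q$ dominates a prime divisor $P\subset\overline S$. Let $\gamma$ be the Gauss extension of $\ord_P$ to $\K(x)$; thus $\gamma(p)$ is the least order along $P$ of a coefficient of the polynomial $p$. It has finitely many extensions $\gamma'$ to $\C(Y)$, all divisorial. We may assume that they too are given by divisors on $\overline Y$.

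Work over $\Spec\cO_{\overline S,P}$. Let $\sum m_jQ_j$ be the closed fibre, and put $d_j=\ord_{Q_j}u$. The numbers $D_u\cdot Q_l\cdot A^{k-1}$ are nonnegative, and their sum with weights $m_l$ is given by \eqref{degree}. As $\dv u\cdot Q_l\cdot A^{k-1}=0$, we get
$$\sum_jd_j\,(Q_j\cdot Q_l\cdot A^{k-1})=O(e)\quad\text{for every }l.$$
The fibre is connected, so by Zariski's lemma the kernel of the matrix $(Q_j\cdot Q_l\cdot A^{k-1})$ is spanned by $(m_j)$. Therefore the numbers $d_j/m_j$ differ from each other by $O(e)$. In particular, $\gamma'(u)\ge\ord_Q(u)/m_Q-O(e)$ for every $\gamma'$, where $m_Q$ is the multiplicity of $Q$ in the fibre.

Finally, let $b_l^*$ be the basis dual to $b_l$ for the trace form of $\C(Y)/\K(x)$. Then $p_l=\Tr(ub_l^*)$, so
$$\gamma(p_l)\ge\min_{\gamma'}\gamma'(ub_l^*)\ge\ord_Q(u)/m_Q-O(e).$$
Since $\ord_Q=m_Q\ord_P$ on $\K$, this is (ii).
\end{proof}

Now let $Y$ be a projective $\Q$-factorial klt variety, and let $Y_i$, $i\in\mathbb N$, be small modifications of $Y$. For a prime divisor $E$ over $Y$, put $a(E)=a(E,Y,0)$ and $a_i(E)=a(E,Y_i,0)$. For an $\R$-divisor $\Gamma$, let $\mu(E,\Gamma)$ and $\mu_i(E,\Gamma)$ be the coefficients of $E$ in the pullbacks of $\Gamma$ from $Y$ and from $Y_i$. They agree when $\Gamma\sim_\R0$.

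We use a standard property of a fixed klt variety. For every divisor $L$ on $Y$ there is a constant $c$ such that
\begin{equation}\label{alpha}
\mu(E,\Gamma)\le c\,a(E)\quad\text{for all $E$ and all }\Gamma\in|L|_\R.
\end{equation}
In particular, for a fixed rational function $y\neq0$, the ratio $|\ord_Ey|/a(E)$ is bounded.

\begin{prop}\label{finite}
Let $G$ and $D$ be reduced divisors on $Y$, and let $k_G$ be the fraction field of $\cO(Y\setminus G)$. Suppose that there is a constant $c_0$ such that
\begin{equation}\label{hyp}
a(E)\le c_0\,a_i(E)\quad\text{and}\quad\mu_i(E,G)\le c_0\,a_i(E)\quad\text{for all $i$ and $E$}.
\end{equation}
Suppose also that either $k_G$ has transcendence degree $\dim Y$, or for each $i$ there are a Cartier divisor $H$ on $Y_i$, a subspace $W\subseteq H^0(Y_i,H)$, and finitely many nonzero rational functions $w_n$, such that:
\begin{enumerate}
\item[(A)] $W$ is base point free on $Y_i$ and defines a generically finite morphism;
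\item[(B)] $W$ is contained in the $k_G$-span of the $w_n$;
\item[(C)] each $\dv w_n+H$ is supported on $D\cup G$ and is effective outside $G$.
\end{enumerate}
Then only finitely many of the $Y_i$ are distinct.
\end{prop}

\begin{proof}
Suppose not. We may assume that the $Y_i$ are pairwise distinct. Fix a nonprincipal ultrafilter on $\mathbb N$, and say that a statement holds for \emph{most} $i$ if it holds on a member of this ultrafilter.

\medskip
\emph{Step 1.} Call an effective divisor $\Gamma$ \emph{tame} if there is a constant $c$ such that, for most $i$, we have $\mu_i(E,\Gamma)\le c\,a_i(E)$ for all $E$. A divisor is tame if and only if its components are. By \eqref{alpha} and \eqref{hyp}, $G$ is tame and tameness is preserved by linear equivalence. So the rational functions with tame divisor of poles, together with $0$, form a field $\K$ containing $k_G$.

If a function is algebraic over $\K$, then its poles are among the poles of the coefficients of its monic minimal polynomial. Hence $\K$ is algebraically closed in $\C(Y)$. The words vertical and horizontal will refer to $\K$. Every vertical prime divisor is a pole of an element of $\K$, so it is tame.

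\medskip
\emph{Step 2.} We show that $\K\ne\C(Y)$. Otherwise every prime divisor is tame. Fix an effective ample divisor $A$ on $Y$. After passing to infinitely many $i$, we have $\mu_i(E,A)\le c\,a_i(E)$ for all $i$ and $E$. Given an effective $\R$-divisor $L$, choose $m$ and $L'\ge0$ with $L+L'\sim_\R mA$. For $\Gamma\in|L|_\R$,
$$\mu_i(E,\Gamma)\le\mu_i(E,\Gamma+L')=m\,\mu_i(E,A)+\mu(E,\Gamma+L')-m\,\mu(E,A).$$
By \eqref{alpha} and \eqref{hyp}, the right hand side is at most $c_L\,a_i(E)$, where $c_L$ does not depend on $\Gamma$, $i$ or $E$. Thus Theorem \ref{hashizume} applies to these $Y_i$ together with $Y$, a contradiction.

It follows that $\K$ has transcendence degree less than $\dim Y$. So does $k_G$, and therefore (A), (B) and (C) hold.

\medskip
\emph{Step 3.} Let $D_1,\dots,D_q$ be the components of $D$ which are not tame. Let $\Lambda$ be the group of rational functions whose divisor is supported on $D\cup G$, and consider
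$$\pi=(\ord_{D_1},\dots,\ord_{D_q})\colon\Lambda\to\Z^q.$$
The kernel of $\pi$ lies in $\K$. Choose $y_1,\dots,y_m\in\Lambda$ mapping to a basis of $\pi(\Lambda)$, and apply Lemma \ref{coeff} to them. Put $G'=\sum c_QQ$, where $Q$ runs through the vertical prime divisors and the components of $G$. This is a finite sum, and $G'$ is tame. None of these choices depends on $i$.

\medskip
\emph{Step 4.} Fix $i$, and take $H$, $W$ and the $w_n$. Let $s$ be the largest coefficient of any $D_j$ in any of the divisors $\dv w_n+H$, with $s=0$ if $q=0$. These coefficients are nonnegative integers by (C). If $s=0$, then all the ratios $w_n/w_{n'}$ lie in $\K$. By (B), so do all the ratios of nonzero elements of $W$. This contradicts (A) and Step 2. So $s\ge1$.

Say $s$ is the coefficient of $D_{j(i)}$ in $\dv w_1+H$. Replace $H$ with $\dv w_1+H$, and divide $W$ and the $w_n$ by $w_1$. Now $H$ is effective outside $G$ and has coefficient $s$ along $D_{j(i)}$. Each $w_n$ lies in $\Lambda$, and the entries of $\pi(w_n)$ lie in $[-s,s]$. Hence
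$$W\subseteq F_e\quad\text{with } e=c_1s,$$
where $c_1$ is a positive integer independent of $i$.

\medskip
\emph{Step 5.} Let $E$ be any prime divisor over $Y$. By (A), there is $0\ne u\in W$ with
$$\mu_i(E,\dv u+H)=0.$$
By Lemma \ref{coeff}(i) and \eqref{alpha}, there is $\varphi\in\Phi(u)$ such that
$$\ord_E\varphi\le\ord_Eu+c_2e\,a(E),$$
where $c_2$ is independent of $i$ and $E$. Put $\Gamma=\dv\varphi+H+eG'$.

We claim that $\Gamma\ge sD_{j(i)}$. Let $Q$ be a prime divisor on $Y$. If $Q$ is vertical or a component of $G$, then by Lemma \ref{coeff}(ii) its coefficient in $\Gamma$ is at least its coefficient in the effective divisor $\dv u+H$. Otherwise its coefficient in $\Gamma$ equals its coefficient in $H$, which is nonnegative. The divisor $D_{j(i)}$ is of the second kind, because it is not tame. This proves the claim.

Since $Y_i$ is $\Q$-factorial, we may pull this inequality back and obtain
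\begin{align*}
s\,\mu_i(E,D_{j(i)})\le\mu_i(E,\Gamma)&=\ord_E\varphi-\ord_Eu+e\,\mu_i(E,G')\\
&\le c_1s\bigl(c_2\,a(E)+\mu_i(E,G')\bigr).
\end{align*}
The factor $s$, over which we have no control, cancels. The index $j(i)$ takes the same value $j$ for most $i$. By \eqref{hyp} and the tameness of $G'$, the divisor $D_j$ is tame. This contradicts the choice of $D_1,\dots,D_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ is an infinite LMMP$/Z$. Let $V$ be $X$ or a surviving lc centre. We prove by induction on $\dim V$ that the flipping locus is disjoint from $V_i$ for $i\gg0$. For $V=X$ this is the desired contradiction. If $V$ is a point, there is nothing to prove.

\medskip
\emph{Step 1.} By induction, Theorem \ref{adj} applies to $V$, say for $i\ge I$. Put $Y=Y_I$. Then $Y$ is klt and the $Y_i$ are small modifications of $Y$. The generalized pair $(Y_i,\Theta_i,\bN)$ is determined by the small modification $Y_i$. By \ref{adj}(2), its log discrepancies never decrease, and one of them increases whenever the flipping locus meets $V_i$. So it is enough to show that only finitely many $Y_i$ are distinct.

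If $\dim V\le3$, this follows from termination of flips for NQC generalized lc pairs of dimension at most three \cite{CT}. So assume $\dim V\ge4$, and take $M$, $B'$ and $U$ as in the theorem. We verify the hypotheses of Proposition \ref{finite}.

\medskip
\emph{Step 2.} Let $Q$ be a prime divisor on $Y$. Its log discrepancy with respect to $(Y_i,\Theta_i,\bN)$ does not depend on $i$. By \ref{adj}(2), each $X_i\dashrightarrow X_{i+1}$ is an isomorphism at the generic point of $g_i(Q)$. Consequently, if $P$ is an $\R$-divisor on $X$ whose support does not contain $V$, then the divisors $g_i^*P_i$ are transforms of one another. We denote them by $P_Y$. Put
$$G=\Supp(M+B')_Y.$$
The map $X\dashrightarrow X_I$ extracts no divisor. So if $P$ is effective on $U$, then $P_I$ is effective outside $\Supp(M_I+B'_I)$, and $P_Y$ is effective outside $G$. In particular, regular functions on $U$ induce regular functions on $Y\setminus G$, that is, $k_V\subseteq k_G$.

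\medskip
\emph{Step 3.} We check \eqref{hyp}. Put $\Theta'_i=\Theta_i-\frac12\lfloor\Theta_i\rfloor$. By \ref{adj}(1), the maps $Y_i\dashrightarrow Y_{i+1}$ are also sequences of flips for the generalized klt pairs $(Y_i,\Theta'_i,\bN)$. Choose $\varepsilon>0$ such that $(Y,(1+\varepsilon)\Theta'_I,(1+\varepsilon)\bN)$ is generalized klt. Then
$$a_i(E)-\mu_i(E,\Theta'_i)\ge a(E,Y_i,\Theta'_i,\bN)\ge a(E,Y,\Theta'_I,\bN)\ge\frac{\varepsilon}{1+\varepsilon}\,a(E),$$
where the first inequality is the negativity lemma for $\bN$. This gives the first part of \eqref{hyp}, and also $\mu_i(E,\Theta'_i)\le a_i(E)$.

By (a), $M_i$ is nonpositive on the ray contracted at the $i$-th step. So on the normalized graph of that step, the pullback of $M_i$ is at least the pullback of $M_{i+1}$. Pulling back further to a common resolution of $Y_i$ and $Y_{i+1}$, we see that $\mu_i(E,M_Y)$ does not increase with $i$. Hence $\mu_i(E,M_Y)\le\mu(E,M_Y)$, which is at most a constant multiple of $a(E)$, and so of $a_i(E)$. By \ref{adj}(3), every component of $G$ is a component of $M_Y$ or of $\Theta'_I$. This gives the second part of \eqref{hyp}.

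\medskip
\emph{Step 4.} If the second alternative in (c) holds, then $k_G$ has transcendence degree $\dim Y$, and we are done. Otherwise take $L_1,\dots,L_r$ as in Definition \ref{fg}. Choose finitely many $u_j\in H^0(U,L(a^j))$, with $a^j\in\Z^r$, whose restrictions to $V$ are nonzero and generate $\bigoplus_ak_VR_a$ over $k_V$. The divisors $P^j=\dv u_j+L(a^j)$ on $X$ are effective on $U$, and their supports do not contain $V$. Let $D$ be the union of the supports of the $P^j_Y$.

Fix $i\ge I$, an ample divisor $A$ on $X_i$, and a common resolution with projections $p$ to $X$ and $q$ to $X_i$. After replacing $A$ with a multiple, there is $a\in\Z^r$ with $L(a)\equiv p_*q^*A$. Put $P=L(a)-p_*q^*A$. As $P\equiv0$, the negativity lemma gives $p^*P=q^*P_i$. Hence $L(a)_i\equiv A$ is ample, and $p_*q^*L(a)_i=L(a)$. After replacing $a$ with a multiple, $L(a)_i$ is very ample and
$$H^0(X_i,L(a)_i)\subseteq H^0(X,L(a)).$$

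Let $H=g_i^*L(a)_i$, and let $W\subseteq H^0(Y_i,H)$ be the pullback of $H^0(X_i,L(a)_i)$. Then (A) holds, since $g_i$ is generically finite onto its image. Moreover $W\subseteq R_a$. So $W$ lies in the $k_V$-span of finitely many monomials $w=\prod_j(u_j|_V)^{n_j}$ with $n_j\ge0$ and $\sum n_ja^j=a$. This is (B). For each of these monomials,
$$\dv w+H=\sum_jn_jP^j_Y,$$
which is supported on $D$ and, by Step 2, is effective outside $G$. This is (C). By Proposition \ref{finite}, only finitely many $Y_i$ are distinct, and the induction is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Apply Theorem \ref{main} with the given $M$ and with $B'=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Choose $0\le M\sim_\Q K_X+B$ whose support contains no lc centre, and put $U=X\setminus\Supp M$. The pushdown of $M$ to $X'$ is $f^*M_S$, where $M_S\ge0$ is ample. So $S^\circ=S\setminus\Supp M_S$ is affine. Each step of the given LMMP is an isomorphism outside the support of $M$. Hence $U$ is an open subset of $f^{-1}(S^\circ)$ whose complement has codimension at least two. In particular, $\cO(U)=\cO(S^\circ)$. In case (3), the second alternative in Theorem \ref{main}(c) therefore holds for every $V$.

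In case (1), let the $L_k$ be Cartier multiples of the transforms of the $L'_k$ and of the divisors contracted by $X\dashrightarrow X'$. They span $N^1(X)$, and the contracted divisors do not meet $U$. So the resulting Cox ring of $U$ is a Laurent polynomial ring over a Veronese subring of $\bigoplus_aH^0(f^{-1}(S^\circ),\sum a_kL'_k)$. It is finitely generated over $\cO(U)$, and Theorem \ref{main} applies.

Case (2) reduces to case (1). Take for the $L'_k$ one ample divisor $A'$ and the pullbacks of divisors spanning $N^1(S)$, and note that $f_*\cO_{X'}(aA')=0$ for $a<0$.
\end{proof}

\begin{rem}\label{example}
Here is a simple class of examples. Let $F\subset\mathbb P^{n+1}$ be a smooth hypersurface of degree $n+2$, with $n\ge3$. Let $X'=\mathbb P(\cO_F\oplus\cO_F(1))$, with negative section $S_0$ and a disjoint section $S_\infty$. Then $K_{X'}+S_0+S_\infty\sim0$, and $X'$ is a Mori dream space. Let $X\to X'$ be any sequence of blow-ups of smooth centres transversal to the boundary, and let $B$ be the transform of $S_0+S_\infty$. By Corollary \ref{cor2}(1), every LMMP on $K_X+B$ terminates.

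This cannot be reduced to \cite{Ha} or \cite{HH} by changing the boundary. Indeed, an effective divisor numerically equivalent to $-K_{X'}$ contains $S_0$ with coefficient at least one, and if the coefficient is one, then the rest of the divisor is disjoint from $S_0$. So if $(X,\Delta)$ is lc and $K_X+\Delta$ is numerically proportional to $K_X+B$, then $(X,\Delta)$ is not klt and $\Delta$ contains no ample divisor.
\end{rem}

\begin{rem}
The proof treats one lc centre at a time. If (a), (b) and (c) hold for all the lc centres of dimension at least $4$ contained in a given lc centre $V$, including $V$ itself, then the flipping loci are eventually disjoint from $V_i$, provided that $V$ survives. Thus Special Termination holds along $V$, with no assumption on the rest of $X$.
\end{rem}

\begin{rem}
Finite generation is used only to find a single divisor $D$ for which (B) and (C) hold on all the models. When the ample cones of the $Y_i$ approach an irrational ray of the pseudo-effective cone, there is no reason for such a $D$ to exist. This is where our method stops.
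\end{rem}

\end{document}
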